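# Onset of Spatial Decoherence in Mesoscopic Chaotic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The breakdown of a chaotic mass action law under internal fluctuations is determined rigorously for the reactive lattice-gas automaton in dimensions $d\le3$. The reaction probability scale $h$ tends to zero while the number of particles per node stays of order one. The rate law fails at a time asymptotic to $(d/4\lambda)\ln(1/h)$, where $\lambda$ is the positive Lyapunov exponent. At that time the concentration field is the image of an explicit Gaussian field under a parametrization of the unstable manifold. If the attractor carries a hyperbolic Sinai–Ruelle–Bowen measure, and the system is not small compared with the correlation length of this field, then over the following cycles the local concentrations become independent given the phase. The global concentration approaches a fixed point if the flow is mixing and a periodic orbit if it is not.

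## 1. Introduction

A mass action law describes a reacting fluid only as long as molecular fluctuations remain small. When the law is chaotic they grow exponentially [2], and in an extended system they grow differently in different places. The spatially averaged concentrations may then behave quite unlike any solution of the rate law.

Kapral and Wu [1] simulated this situation with a lattice-gas model of the three-variable autocatalator. They found local oscillations with a common phase but uncorrelated amplitudes, whose average was nearly periodic. With weaker diffusion the average collapsed to a noisy fixed point. Adapting an argument of Bohr et al. [3], they gave order-of-magnitude estimates of the time and length over which correlations are lost.

Existing theory does not cover this regime. Recent studies of chemical chaos concern well-stirred systems [4]. The fluctuation theorems for particle systems in Ref. [5] hold on bounded time intervals, where fluctuations are still small. The closest rigorous results describe escape from an unstable *steady state* of a one-component system. They are due to De Masi, Pellegrinotti, Presutti and Vares [6] and Giacomin [7] for particle systems, and to Hairer, Lê and Rosati [8] for the Allen–Cahn equation. The idea that a smooth Gaussian field selects the emerging pattern comes from these works. To our knowledge no such result has been proved for a chaotic orbit, where the growth rate fluctuates and the instability continues after the pattern has formed.

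In this article we treat the chaotic case for the automaton itself. Section 2 describes the rate law and its unstable manifolds. Section 3 bounds the corrections to mean field behavior over logarithmically long times. Section 4 contains the main results: the law of the concentration field at the breakdown time (Theorem 1) and the subsequent separation of phase and amplitude (Theorem 2). The space and time scales are discussed in Sec. 5, and Sec. 6 gives the conclusions and the limitations of the study.

## 2. Mass Action Dynamics

Consider finitely many reactions. Reaction $k$ has rate constant $\kappa_k$ and reactant vector $a_k$, and it changes the particle numbers by $\nu_k$, with $a_k+\nu_k\ge0$. Writing $(\alpha)_a$ for the multi-index falling factorial, set

$$
f(\rho)=\sum_k\kappa_k\nu_k\,\rho^{a_k},\qquad F(\alpha)=\sum_k\kappa_k\nu_k\,(\alpha)_{a_k}.
$$

Thus $f$ is the Poisson average of $F$. Let $\varphi_t$ be the flow of the rate law $\dot\rho=f(\rho)$. We use three hypotheses, the last only in Sec. 4.3.

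- **(H1)** There are a positive vector $\mathbf m$ and $c_0,\gamma>0$ such that $\mathbf m\cdot F(\alpha)\le c_0-\gamma\,\mathbf m\cdot\alpha$ for all occupancies $\alpha$.
- **(H2)** The flow has an ergodic probability measure $\mu$, compactly supported in the open positive orthant, with exactly one positive Lyapunov exponent $\lambda$, counted with multiplicity.
- **(H3)** The measure $\mu$ is a hyperbolic Sinai–Ruelle–Bowen (SRB) measure. That is, its conditional measures on unstable manifolds are absolutely continuous, and only the flow direction has exponent zero.

The autocatalator has the steps $\emptyset\to U$, $W\to U+W$, $U+2V\to3V$, $U\to V$, $V\to W$ and $W\to\emptyset$, with constants $\kappa_0,\dots,\kappa_5$. For $\mathbf m=(3,2,1)$,

$$
\mathbf m\cdot F\le3\kappa_0-\kappa_3\alpha_u-\kappa_4\alpha_v-(\kappa_5-3\kappa_1)\alpha_w .
$$

So (H1) holds for the values $\kappa_1=0.153$, $\kappa_5=1$ of Ref. [1]. For this mechanism (H2) and (H3) are assumptions that express the numerically observed chaos.

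There are mechanisms for which all three hypotheses provably hold. Take a vector field with a uniformly hyperbolic strange attractor in the open octant. Approximate it there in $C^1$ by $\rho_1\rho_2\rho_3$ times a polynomial field, which is of mass action form. Then add slow reactions $lX_i\to(l-1)X_i$ with $l$ large, to obtain (H1). The attractor persists and carries an SRB measure [9].

By (H1) the simplex $\mathcal S=\{\rho\ge0:\mathbf m\cdot\rho\le c_0/\gamma\}$ is forward invariant. We enlarge $c_0$ so that its interior contains the support of $\mu$, and cut $f$ off smoothly outside a neighborhood of $\mathcal S$.

Along a $\mu$-typical orbit $y(t)=\varphi_ty$, the linearized flow from $t$ to $t'$ splits as

$$
M(t',t)=g(t',t)\,e_{t'}\ell_t+M^\perp(t',t).
$$

Here $e_t$ is the unit unstable vector and $g>0$ is the stretching factor. The covector $\ell_t$ satisfies $\ell_te_t=1$ and annihilates the other Oseledets spaces. Put $\delta=\lambda/100$ and $\lambda'=0.9\lambda$. Call $y$ **$K$-regular** if, for all $t\le t'$,

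$$
|\ln g(t',t)-\lambda(t'-t)|,\quad \ln|\ell_t|,\quad \ln\|M^\perp(t',t)\|\ \le\ K+\delta(|t|+|t'|). \tag{1}
$$

By the Oseledets–Pesin theorem [10], almost every $y$ is $K$-regular for some $K$.

The following lemma controls perturbations up to a regular point. Let $P$ be any Markov operator on bounded fields, with $\|\cdot\|$ the supremum norm. For $s=-S,-S+h,\dots,0$ consider

$$
u_{s+h}=P[\varphi_h(u_s)+h\omega_s],\qquad z_s=u_s-y(s). \tag{2}
$$

Its linear part is defined by $z^L_{s+h}=P[M(s+h,s)z^L_s+h\omega_s]$ and $z^L_{-S}=z_{-S}$.

**Lemma 1.** *Let $y$ be $K$-regular and suppose $\|z^L_s\|\le Be^{\lambda's}$.*

*(i) As long as $Be^{0.8\lambda s}\le c$, one has $\|z_s-z^L_s\|\le CB^2e^{1.7\lambda s}$.*

*(ii) Let $z,\tilde z$ be two such solutions with $\omega=0$, $B\le B_0$ and $\|z^L_s-\tilde z^L_s\|\le\beta e^{\lambda's}$. Then for all $s\le0$,*

$$
\|(z_s-\tilde z_s)-(z^L_s-\tilde z^L_s)\|\le CB\beta e^{\lambda's}.
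$$

*The constants $c,C>0$ depend only on the flow, on $K$ and, in (ii), on $B_0$.*

*Proof.* The nonlinear remainder in one step is $O(h|z|^2)$. By (1), $\|M(s,s')\|\le Ce^{\lambda(s-s')+4\delta|s'|}$ for $s'\le s\le0$. While $\|z_{s'}\|\le2Be^{\lambda's'}$, variation of constants gives

$$
\|z_s-z_s^L\|\le CB^2e^{\lambda s}\,h\sum_{s'<s}e^{0.76\lambda s'}\le CB^2e^{1.7\lambda s}.
$$

This is at most $Be^{\lambda's}$ in the stated range, so (i) follows by induction.

In (ii), this range omits only a bounded time interval. Since $f$ is Lipschitz, $\|z_s\|,\|\tilde z_s\|\le CBe^{\lambda's}$ for all $s\le0$. Put $D_s=e^{-\lambda's}\|z_s-\tilde z_s\|$. The left side in (ii), times $e^{-\lambda's}$, is at most $CBh\sum_{s'<s}e^{0.76\lambda s'}D_{s'}$. Gronwall's inequality gives $D_s\le C\beta$, and the claim follows. ∎

A perturbation of size $e^{-1.5\lambda S}$ at time $-S$ has linear part at most

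$$
Ce^{-0.4\lambda S}e^{\lambda's}. \tag{3}
$$

For constant fields and $\omega=0$, Eq. (2) is the flow itself and the time grid is immaterial. Lemma 1 and (3) therefore show that

$$
W_y(a)=\lim_{S\to\infty}\varphi_S\big(y(-S)+a\,g(0,-S)^{-1}e_{-S}\big) \tag{4}
$$

exists. The approximating orbits converge on $[-S,0]$ with error $O(e^{-0.4\lambda S})$, uniformly for $K$-regular $y$ and bounded $a$. This is the known linearizing parametrization of the unstable curve [11]. It satisfies $\varphi_sW_y(a)=W_{y(s)}(g(s,0)a)$, and by Lemma 1(ii), for bounded $a,a'$,

$$
|W_y(a)-W_y(a')-(a-a')e_0|\le C(|a|+|a'|)\,|a-a'|. \tag{5}
$$

Almost every backward orbit returns infinitely often to some set of $K$-regular points. Hence $W_y$ is bi-Lipschitz on bounded intervals for almost every $y$.

## 3. Lattice-Gas Model and Its Mean Field Limit

Take a periodic lattice with $N^d$ nodes, where $d\le3$ and $h^{-1/2}\le N\le\infty$. Let $\alpha_j(x)$ be the vector of occupancies of node $x$ after $j$ steps. The initial occupancies are independent Poisson variables with mean vector $\rho(0)\in\mathcal S$. We write $\rho(t)=\varphi_t\rho(0)$ and $\rho_j=\rho(jh)$.

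A step has two parts.

1. Each node independently performs reaction $k$ with probability $h\kappa_k(\alpha)_{a_k}$, and otherwise does nothing. If these probabilities sum to more than one, the node is left unchanged. Lemma 2 shows that this case is negligible. Denote the change by $\zeta_j$.
2. Each particle independently makes one step of a symmetric, irreducible, aperiodic random walk of finite range.

On the triangular lattice this is the automaton of Ref. [1], with one reaction step per diffusion step.

Let $P$ be the transition operator of the walk and $p_r$ its $r$-step kernel. Let $\nabla$ and $\Delta$ denote first and centered second differences along any step of the walk. Standard estimates [12] give

$$
\|\nabla p_r\|_1\le C(r+1)^{-1/2},\qquad \|p_r\|_2^2=p_{2r}(0)\asymp\|p_r\|_\infty\asymp(r+1)^{-d/2}+N^{-d}. \tag{6}
$$

Splitting $p_r$ into a convolution shows that each difference gains a factor $(r+1)^{-1/2}$ in each of these norms. Put

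$$
\Lambda=\ln(1/h),\qquad \varepsilon=h^{d/4},\qquad \varepsilon_r=(r+1)^{-d/4},\qquad \eta=h^{\min(1,d/2)}\le\varepsilon h^{1/4}.
$$

In this section $N\le h^{-2}$, and all time indices are at most a fixed multiple of $\Lambda/h$. An event is *negligible* if its probability is smaller than every power of $h$. We write $X\lesssim Y$, or $X=O_*(Y)$, if $|X|\le\Lambda^CY$ for all nodes and times outside a negligible event. In particular $\|p_r\|_\infty\lesssim\varepsilon_r^2$, $h\sum_r\varepsilon_r\lesssim\varepsilon$ and $h\sum_r\varepsilon_r^2\lesssim\eta$.

We use Freedman's inequality [13] in the following form. A martingale with increments at most $B$ and total conditional variance at most $B^2$ ever moves by more than $\Lambda^2B$ with probability at most $2e^{-\Lambda^2}$. Bernstein's inequality gives the corresponding bound for weighted sums of centered Poisson variables.

In the spirit of Ref. [14], we split the occupancy into a smooth part and a rough part:

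$$
\alpha_j=v_j+Z_j,\qquad v_0=\rho_0,\qquad v_{j+1}=P[v_j+hF(\alpha_j)].
$$

Then $Z_{j+1}=P(Z_j+\xi^R_j)+\xi^D_j$. The reaction noise is $\xi^R_j=\zeta_j-hF(\alpha_j)$ and the diffusion noise is $\xi_j^D=\alpha_{j+1}-P(\alpha_j+\zeta_j)$. Let $\tau$ be the first step at which some node holds more than $\Lambda^2$ particles. Before $\tau$ both noises are martingale differences.

**Lemma 2.** *Outside a negligible event, $\tau$ is not reached and $v_j$ stays within $o(1)$ of $\mathcal S$. Moreover*

$$
\|P^rZ_j\|\lesssim\varepsilon_r,\qquad\|\nabla v_j\|\lesssim h^{1/2},\qquad\|\Delta v_j\|\lesssim h, \tag{7}
$$

*and every moment of $\alpha_j(x)1_{j<\tau}$ is bounded uniformly in $h$ and $j$.*

*Proof.* We first work up to time $\tau$. Divide each step into elementary events: the nodes react one at a time, and then the particles move one at a time.

Fix a target $(n,x)$. During step $j=n-r$, give a particle at $x'$ the weight $p_r(x-x')$ if it has not yet moved, and $p_{r-1}(x-x')$ if it has. Let $\mathcal V$ equal $P^rv_j(x)$ at the start of the step, and increase it by $hp_r(x-x')F(\alpha_j(x'))$ when node $x'$ has its turn to react. Define $\mathcal Z$ so that $\mathcal V+\mathcal Z$ is the vector of total weights of the species. Then $\mathcal Z$ is a martingale, equal to $P^rZ_j(x)$ at the start of step $j$.

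Up to the end of that step its increments are $O_*(\varepsilon_r^2)$. The initial state, the reactions and the moves contribute a variance

$$
\lesssim\varepsilon_n^2+h\sum_{r'\ge r}\varepsilon_{r'}^2+\sum_{r'\ge r}\varepsilon_{r'}^2/r'\lesssim\varepsilon_r^2 .
$$

There are only polynomially many targets and steps, so

$$
|\mathcal Z|\lesssim\varepsilon_r\quad\text{throughout step } n-r. \tag{8}
$$

This gives the first bound in (7). The other two follow from (6) and $v_j=\rho_0+h\sum_{i<j}P^{j-i}F(\alpha_i)$.

Take $r=\lceil h^{-1/2}\rceil$. By (7), the fields $v_j$, $P^rv_j$ and $P^r\alpha_j\ge0$ differ by $o(1)$. By (H1), $V_j=\mathbf m\cdot P^rv_j$ obeys

$$
V_{j+1}\le P[(1-h\gamma)V_j+h(c_0+o(1))].
$$

Hence $v_j$ stays within $o(1)$ of $\mathcal S$.

It remains to control $\tau$. With $\mathbf 1=(1,\dots,1)$, put

$$
\mathcal E_j=e^{-\mathbf 1\cdot P^{n-j}v_j(x)}\prod_{x'}\big(1+p_{n-j}(x-x')\big)^{\mathbf 1\cdot\alpha_j(x')}.
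$$

Then $\mathbb E\mathcal E_0=1$, and the moves preserve the conditional mean. In a reaction the terms linear in $p_{n-j}$ cancel. So step $j<\tau$ multiplies the conditional mean by at most $\exp(\Lambda^Ch\varepsilon_{n-j}^2)$, and

$$
\mathbb E\big[2^{\mathbf 1\cdot\alpha_n(x)}e^{-\mathbf 1\cdot v_n(x)};\,n\le\tau\big]\le2 .
$$

Since $v_n$ is bounded outside a negligible event, Markov's inequality and a union bound prove the remaining claims. ∎

The next lemma is a quantitative Boltzmann–Gibbs principle. Its proof uses the classical factorial polynomials of independent walkers (cf. Refs. [5,15]). We need it uniformly in space, for logarithmically long times, and with an error smaller than the noise level $\varepsilon$.

**Lemma 3.** *Let $Q(\alpha)=(\alpha)_a$ and $q(\rho)=\rho^a$. Then*

$$
h\sum_{j<n}P^{n-j}[Q(\alpha_j)-q(v_j)]=h\sum_{j<n}Dq(\rho_j)P^{n-j}Z_j+O_*\Big(\eta+\varepsilon\max_{j<n}\|v_j-\rho_j\|^{1/4}\Big). \tag{9}
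$$

*In particular the left side is $O_*(\varepsilon)$.*

*Proof.* Stop the process at $\tau$ or at the first failure of (8). For a target $(n,x)$, consider ordered lists of distinct particles with $a_i$ particles of species $i$. Let $U$ be the sum over these lists of the product of the weights. At the end of step $n-1$ we have $U=Q(\alpha_n(x))$.

The sum $U$ is affine in the weight $w$ of each particle, and creating or removing a particle changes its weight from or to zero. During step $n-r$ each weight is $O_*(\varepsilon_r^2)$ and the total weight is $O_*(1)$. Restoring the lists with repeated particles therefore gives, for a particle of species $i$,

$$
U=q(\mathcal V+\mathcal Z)+O_*(\varepsilon_r^2),\qquad \partial U/\partial w=\partial_iq(\mathcal V+\mathcal Z)+O_*(\varepsilon_r^2).
$$

Define $H^{n,x}=U-q(\mathcal V)-Dq(\mathcal V)\mathcal Z$, and keep it constant after step $n-1$. Its initial value is $O_*(\varepsilon_n^2)$. When a node of weight $w$ has its turn to react, Taylor expansion and (8) show that $H^{n,x}$ changes by

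$$
w\,D^2q(\mathcal V)[\mathcal Z,\zeta-hF]+O_*\big(w(|\zeta|+h)\varepsilon_r^2\big). \tag{10}
$$

The first term has conditional mean zero, so the total drift is $\lesssim h\sum_r\varepsilon_r^2\lesssim\eta$. When a move changes a weight by $w'$, the change in $H^{n,x}$ has mean zero and is $O_*(|w'|\varepsilon_r)$.

Now fix $(n^*,x^*)$ and follow

$$
\mathcal T=h\sum_{n<n^*}\sum_xp_{n^*-n}(x^*-x)\,H^{n,x}
$$

through the elementary events. Its initial value and total drift are $O_*(\eta)$. We bound its increments during step $n^*-R$.

By (10), the turn of node $x'$ changes $\mathcal T$ by

$$
\lesssim(|\zeta|+h)\,hR\varepsilon_R\,p_R(x^*-x')\lesssim\eta .
$$

The conditional variances of all such changes sum to $\lesssim h^3\sum_RR^2\varepsilon_R^4\lesssim h^d\le\eta^2$.

A move from $x'$ changes $\mathcal T$ by

$$
\lesssim h\sum_{1\le r<R}\varepsilon_r\,\big(p_{R-r}*|\nabla p_{r-1}|\big)(x^*-x'),
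$$

where $|\nabla p|$ is summed over the steps of the walk. Apply Young's inequality with the $\ell^2$ norm on the factor of larger time index. It bounds the $\ell^2$ norm of the convolution by $O_*(r^{-1/2}\varepsilon_R)$. The squares of the bounds for all moves therefore sum to

$$
\lesssim h^2\Big(\sum_rr^{-1/2}\varepsilon_r\Big)^2\sum_R\varepsilon_R^2\lesssim\eta^2
$$

for each of $d=1,2,3$. Freedman's inequality now gives $\mathcal T\lesssim\eta$, that is,

$$
h\sum_{j<n}P^{n-j}[Q(\alpha_j)-q(v_j)-Dq(v_j)Z_j]=O_*(\eta).
$$

Finally we replace $Dq(v_j)$ by $Dq(\rho_j)$. Let $B$ be their difference, divided by a constant so that $\beta=\|B\|\le1$, and let $\psi=p_R(x-\cdot)B$. By (6) and (7), $\|(I-P)\psi\|_1\lesssim1/R$. With $l=\lfloor\beta R\rfloor$,

$$
\langle\psi,Z_j\rangle=\langle\psi,P^lZ_j\rangle+\sum_{r<l}\langle(I-P)\psi,P^rZ_j\rangle\lesssim\beta^{1-d/4}\varepsilon_R .
$$

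Multiplying by $h$ and summing over $R=n-j$ proves (9). ∎

## 4. Spatiotemporal Dynamics at the Breakdown of the Rate Law

### 4.1 Noisy unstable manifold: local and global dynamics

Fix a regular initial point $\rho(0)$. From now on $g$, $e$ and $\ell$ refer to its orbit. The covector $\pi(t)=\ell_t/g(t,0)$ converts a disturbance at time $t$ into an equivalent initial displacement along $e_0$. By (1), $|\pi(t)|\le Ce^{-\lambda't}$. The effective noise strength is

$$
\sigma^2=\sum_i\pi_i(0)^2\rho_i(0)+\int_0^\infty\sum_k\kappa_k\,\rho(t)^{a_k}\big(\pi(t)\nu_k\big)^2dt\ \in(0,\infty), \tag{11}
$$

where $i$ runs over the species. For $t\ge1$ put $n=\lfloor t/h\rfloor$ and

$$
A=\sigma\,g(t,0)\,p_{2n}(0)^{1/2}. \tag{12}
$$

Let $G$ be the centered Gaussian field on the lattice with

$$
\mathbb E\,G(x)G(x')=p_{2n}(x-x')/p_{2n}(0). \tag{13}
$$

A sequence of triples $(h,N,t)$ with $h\to0$ is **$K$-admissible** if $\rho(t)$ is $K$-regular and $1/K\le A\le K$. Section 5 shows that, in large systems, such times exist for all $h$ outside a set of small logarithmic density. By (1) and (6), admissibility implies

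$$
t=\frac d{4\lambda}\ln\frac1h\,\big(1+o(1)\big),\qquad \varepsilon g(t,0)\lesssim1. \tag{14}
$$

Let $\bar\rho(x,t')$ be the average of $\alpha_{\lfloor t'/h\rfloor}$ over a cell at $x$ of side $L=\lfloor h^{-1/2}\rfloor$, which is the order of the diffusion length. Let $\bar\rho(t')$ be the average over the whole lattice, or the mean occupancy if $N=\infty$.

**Theorem 1.** *Assume (H1) and (H2), and take a $K$-admissible sequence. Choose a fixed number of nodes $x_l$ and times $0\le t_l\le t+O(1)$, all of which may depend on $h$. Then the laws of*

$$
\big(\bar\rho(x_l,t_l)\big)_l\qquad\text{and}\qquad\Big(\varphi_{t_l-t}\,W_{\rho(t)}\big(A\,G(x_l)\big)\Big)_l \tag{15}
$$

*are asymptotically equal: the expectations of any bounded Lipschitz function differ by $o(1)$.*

When $t-t_l\to\infty$, the right side is $\rho(t_l)+o(1)$ and the mass action law holds. At $t_l=t$, Eq. (5) shows that the deviation is of order one with probability bounded away from zero. The theorem thus locates the breakdown to within a bounded time.

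The two-cell case also determines the global dynamics.

**Corollary.** *Fix $s$ and let $G_0$ be a standard normal variable.*

*(i) If $N/\sqrt n\to0$, then $\bar\rho(t+s)$ has asymptotically the law of $\varphi_sW_{\rho(t)}(AG_0)$.*

*(ii) If $N/\sqrt n\to\infty$, then $\bar\rho(t+s)-\mathbb E\,\varphi_sW_{\rho(t)}(AG_0)\to0$ in probability.*

Indeed, in case (i) the correlation (13) tends uniformly to one by (6), so any two cells agree in mean square. In case (ii) the correlation is nonnegative and has spatial average $N^{-d}/p_{2n}(0)\to0$, so the variance of $\bar\rho(t+s)$ vanishes. The required uniform integrability is checked below. At this stage a small system follows one randomly selected chaotic orbit, while a large system averages over the unstable curve.

### 4.2 Growth of spatial structure

We now prove Theorem 1. Below, $c>0$ denotes a small constant.

*Reductions.* By the covariance of $W$ under the flow, we may take $t=nh$ at the cost of slightly increasing $K$. Information travels a bounded distance per step, so both families in (15) have range of dependence $O(\Lambda/h)$. If $N>h^{-2}$, we group the nodes $x_l$ into clusters at this range and place the clusters far apart on a torus of side $\lfloor h^{-2}\rfloor$. Neither law changes, so we may assume $N\le h^{-2}$.

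The same observation bounds an occupancy by the initial number of particles within distance $Cn$, plus $Cn^{d+1}$. Negligible events therefore contribute nothing to the moments of $\bar\rho$. Outside such an event $\bar\rho$ is bounded, by Lemma 2 and the last step of this proof.

*Linear stage.* Put

$$
E_j=h\sum_{i<j}P^{j-i}[F(\alpha_i)-f(v_i)],\qquad u_j=v_j-E_j,\qquad z_j=u_j-\rho_j .
$$

Lemma 3 gives $\|E_j\|\lesssim\varepsilon$. Since $u_{j+1}=P[u_j+hf(v_j)]$, the field $u$ solves (2) with $z_0=0$ and

$$
\omega_j=f(v_j)-f(u_j)+O(h)=O_*(\varepsilon).
$$

Regularity of $\rho(0)$ gives $\|M(t',t'')\|\le g(t',0)|\pi(t'')|+Ce^{2\delta t'}$ for $0\le t''\le t'$. Together with (14) and the regularity of $\rho(t)$, this yields

$$
\|z^L_j\|\lesssim\varepsilon g(jh,0)\lesssim e^{-\lambda'(t-jh)}.
$$

Let $S$ be $(\ln\Lambda)^2$ rounded to a multiple of $h$. Put $t_0=t-S$, $n_0=t_0/h$ and $n_1=\lfloor n/2\rfloor$. Lemma 1(i), with $y=\rho(t)$ and $B=\Lambda^C$, gives

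$$
\|z_{n_0}-z^L_{n_0}\|\le e^{-1.5\lambda S},\qquad \max_{j\le n_1}\|v_j-\rho_j\|\le h^c. \tag{16}
$$

The part of $z^L_{n_0}$ propagated by $M^\perp$ is $O_*(\varepsilon e^{2\delta t})=O(h^c)$.

To find the unstable part, write $\pi_j=\pi(jh)$ and $J_j=Df(\rho_j)$. Then

$$
\pi_{n_0}z^L_{n_0}=h\sum_{j<n_0}\pi_{j+1}P^{n_0-j}\omega_j .
$$

The terms with $j\ge n_1$ sum to $O(\varepsilon h^c)$, because $\pi$ decays exponentially. For $j<n_1$, Lemma 3 and (16) give

$$
P^{n_0-j}\omega_j=J_j\hat E_j+O(\varepsilon h^c),\qquad \hat E_j=h\sum_{i<j}J_i\hat Z_i,\qquad \hat Z_i=P^{n_0-i}Z_i .
$$

For $j\le n_1$ both $\hat E_j$ and $\hat Z_j$ are $O_*(\varepsilon)$. Also $h\pi_{j+1}J_j=\pi_j-\pi_{j+1}+O(h^2)$. One summation by parts replaces $\hat E_j$ by $\hat Z_j$ in the sum, and a second produces the increments of $\hat Z$. The boundary terms at $n_1$ are $O(\varepsilon h^c)$. We obtain $\pi_{n_0}z^L_{n_0}=Y+O(\varepsilon h^c)$, where

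$$
Y=\pi_0P^{n_0}Z_0+\sum_{j<n_1\wedge\tau}\pi_{j+1}\big(P^{n_0-j}\xi^R_j+P^{n_0-j-1}\xi^D_j\big). \tag{17}
$$

Put $X=g(t,0)Y$. Outside a negligible event, and uniformly in $x$,

$$
u_{n_0}(x)=\rho(t_0)+g(t,t_0)^{-1}X(x)\,e_{t_0}+O(e^{-1.5\lambda S}). \tag{18}
$$

*Gaussian limit.* By (6) and the moment bounds of Lemma 2, $\mathbb EY^2\le Cp_{2n}(0)$, so $\mathbb EX^2\le C$. The diffusion noise in (17) has variance at most

$$
C\sum_j|\pi_{j+1}|^2\,n^{-1}p_{2n}(0)\le Cp_{2n}(0)/t,
$$

and can be dropped. The reaction noise after a fixed time $T$ has variance at most $Ce^{-\lambda T}p_{2n}(0)$. For $jh\le T$ we may replace $p_{n_0-j}$ by $p_n$, since their difference is $o(\|p_n\|_2)$ in $\ell^2$.

For fixed numbers $b_l$, put $\Psi=p_{2n}(0)^{-1/2}\sum_lb_l\,p_n(x_l-\cdot)$. It remains to study the martingale

$$
\langle\Psi,\pi_0Z_0\rangle+\sum_{j<(T/h)\wedge\tau}\langle\Psi,\pi_{j+1}\xi_j^R\rangle, \tag{19}
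$$

revealed node by node. The fourth moments of its increments sum to $O(\|\Psi\|_\infty^2)\to0$. The conditional variance of its reaction part is

$$
h\sum_{j}\sum_k\kappa_k(\pi_{j+1}\nu_k)^2\,\langle\Psi^2,(\alpha_j)_{a_k}\rangle+o(1).
$$

For $r\le T/h$ we have $\|(I-P^r)\Psi^2\|_1\le C\sqrt{r/n}\to0$. The moment bounds, Lemma 3 and (16) then give, for every $T'\le T$,

$$
h\sum_{j<T'/h}\langle\Psi^2,(\alpha_j)_{a_k}-\rho_j^{a_k}\rangle\to0\quad\text{in probability}.
$$

Approximate $(\pi\nu_k)^2$ by step functions. The total conditional variance of (19) is then, up to an error vanishing in probability, $\|\Psi\|_2^2$ times (11) with the integral stopped at $T$.

We apply the martingale central limit theorem [16] along subsequences on which $\|\Psi\|_2$ converges, and then let $T\to\infty$. This shows that $(X(x_l))_l$ and $(AG(x_l))_l$ have asymptotically equal laws.

*Local flatness.* Put $R=S^2h^{-1/2}=o(\sqrt n)$ and $r=\lfloor n/4\rfloor$. By (17), $X=P^rX'$ for a field $X'$ of the same form, again with bounded variance. On the infinite lattice, the local limit theorem and the Gaussian upper bound [12] give

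$$
\sum_{x'}\max_{|x|\le R}|p_r(x'+x)-p_r(x')|\to0 .
$$

Extending $X'$ periodically, we conclude that

$$
\mathbb E\max_{|x'-x|\le R}|X(x')-X(x)|\to0. \tag{20}
$$

*Nonlinear stage.* The field $X$ need not be uniformly bounded over the lattice, so we localize. Fix $x$. At step $n_0$, let $\tilde u$ equal $u$ within distance $R$ of $x$, and equal $u_{n_0}(x)$ elsewhere. Evolve $\tilde u$ by (2) without forcing.

A walk of $O(S/h)$ steps ends farther than $R$ from its start with probability at most $Ce^{-cS^3}$. Hence, for $t_0\le jh\le t+O(1)$,

$$
|u_j(x)-\tilde u_j(x)|\le e^{CS}\big(\Lambda^C\varepsilon+Ce^{-cS^3}\big)\to0 .
$$

Compare $\tilde u$ with the homogeneous solution started from $\rho(t_0)+g(t,t_0)^{-1}X(x)e_{t_0}$. By (18), (20) and (3), Lemma 1(ii) applies with $B$ tight and $\beta\to0$ in probability. By (4), this homogeneous solution approaches the orbit of $W_{\rho(t)}(X(x))$. The Lipschitz bound on $f$ extends the comparison for a bounded time beyond $t$. Therefore

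$$
v_j(x)-\varphi_{jh-t}W_{\rho(t)}(X(x))\to0\quad\text{in probability}. \tag{21}
$$

This also holds for $j\le n_0$, where both terms are $\rho_j+o(1)$.

*Coarse graining.* Let $\chi$ be the normalized indicator function of a cell. Since $\|\chi-P^L\chi\|_1\le CL^{-1/2}$, Lemma 2 gives $\langle\chi,Z_j\rangle\lesssim L^{-1/2}+\varepsilon_L$. Thus $\bar\rho$ differs by $o(1)$ from the cell average of $v$.

By boundedness and translation invariance, (21) can be averaged over a cell, on which $X$ is asymptotically constant by (20). By Lemma 1(ii), the maps $\varphi_{t_l-t}W_{\rho(t)}$ are uniformly Lipschitz on bounded sets. The Gaussian limit for $X$ now gives (15). ∎

### 4.3 Survival or loss of phase coherence

After time $t$ the flow stretches the unstable curve in (15) over the attractor. We now determine what information survives.

Assume (H3). Let $\Pi$ be the Pinsker $\sigma$-algebra of $(\varphi,\mu)$, which describes its largest factor of zero entropy. Write $\chi^\Pi=\mathbb E_\mu[\chi\,|\,\Pi]$, and let $\rho^\Pi$ be this conditional expectation for the concentration vector.

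A smooth flow with an ergodic hyperbolic SRB measure is either Bernoulli, or isomorphic to the product of a Bernoulli flow and a circle rotation. In the second case the rotation is the Pinsker factor [17]. There are thus exactly two cases.

- **Mixing flow.** $\Pi$ is trivial and $\rho^\Pi=\int\rho\,d\mu$.
- **Phase-coherent flow.** $\Pi$ is generated by a phase $\theta$ with $\theta(\varphi_sy)=\theta(y)+\Omega s$ modulo $2\pi$. Then $\rho^\Pi(\varphi_sy)$ is periodic in $s$.

**Theorem 2.** *Assume (H1)–(H3). Fix $K$, $\beta>0$ and bounded continuous functions $\chi_1,\chi_2$. There are sets $\mathcal G_s$, with $\mu(\mathcal G_s)\to1$ as $s\to\infty$, that have the following property. Fix $s>0$ and take a $K$-admissible sequence with $\rho(t)\in\mathcal G_s$ and $N\ge\sqrt n/K$. Then, for nodes $x,x'$ at distance at least $\sqrt n/K$,*

$$
\limsup_{h\to0}\Big|\mathbb E\big[\chi_1(\bar\rho(x,t+s))\,\chi_2(\bar\rho(x',t+s))\big]-(\chi_1^\Pi\chi_2^\Pi)(\rho(t+s))\Big|\le\beta. \tag{22}
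$$

*The global concentration satisfies*

$$
\limsup_{h\to0}\ \mathbb E\big|\bar\rho(t+s)-\rho^\Pi(\rho(t+s))\big|^2\le\beta. \tag{23}
$$

For a phase-coherent flow, two separated cells thus become independent samples of the attractor at one common phase, that of the deterministic orbit. The global concentration becomes periodic. This is a precise form of the behavior reported in Ref. [1]. For a mixing flow the global concentration collapses to a point.

*Proof.* Choose $T>0$ such that $\varphi_T$ is ergodic. By Refs. [18,19] there are measurable partitions $\mathcal P_k=\varphi_{kT}\mathcal P_0$ with the following properties, modulo null sets.

- The atoms $\mathcal P_k(y)$ increase with $k$ to the unstable manifold of $y$.
- The associated $\sigma$-algebras increase to the Borel $\sigma$-algebra as $k\to-\infty$, and decrease to $\Pi$ as $k\to\infty$.
- For an SRB measure, the conditional measures $\mu^k_y$ on the atoms are equivalent to arc length.

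We first show that, for any probability density $\varpi$ on $\mathbb R$ and bounded continuous $\chi$,

$$
\int\chi(\varphi_sW_y(a))\,\varpi(a)\,da-\chi^\Pi(\varphi_sy)\to0\quad\text{in }L^1(\mu). \tag{24}
$$

Since $W_y$ is locally bi-Lipschitz, the image of $\varpi$ is absolutely continuous with respect to arc length. For large $k$, its mass outside $\mathcal P_k(y)$ is arbitrarily small on average over $y$. Inside this atom it has a density $w(y,y')$ with respect to $\mu_y^k$.

Put $\tilde\chi=\chi-\chi^\Pi$. The function $\chi^\Pi\circ\varphi_s$ is $\Pi$-measurable, hence constant on almost every atom. It is therefore enough to treat

$$
\int w(y,y')\,\tilde\chi(\varphi_sy')\,d\mu_y^k(y').
$$

Approximate $w$ in $L^1(d\mu_y^k\,d\mu)$ by a finite sum of products $w_1(y)w_2(y')$ of bounded functions, where $w_2$ is $\mathcal P_l$-measurable for some $l\le k$. Write $s=jT+r$ with $0\le r<T$. The $L^1$ norm contributed by one product is at most

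$$
C\big\|\mathbb E_\mu[\tilde\chi\circ\varphi_s\,|\,\mathcal P_l]\big\|_1=C\big\|\mathbb E_\mu[\tilde\chi\circ\varphi_r\,|\,\mathcal P_{l+j}]\big\|_1 .
$$

Because $\Pi$ is invariant under the flow, $\mathbb E_\mu[\tilde\chi\circ\varphi_r|\Pi]=0$. The reverse martingale theorem shows that the right side tends to zero. The convergence is uniform in $r$, since $\{\tilde\chi\circ\varphi_r:0\le r\le T\}$ is compact in $L^1$. This proves (24).

Products of densities span a dense subspace of $L^1(\mathbb R^2)$. Hence, for every probability density $\varpi$ on $\mathbb R^2$,

$$
\iint\chi_1(\varphi_sW_y(a))\,\chi_2(\varphi_sW_y(a'))\,\varpi(a,a')\,da\,da'-(\chi_1^\Pi\chi_2^\Pi)(\varphi_sy)\to0
$$

in $L^1(\mu)$. By taking a finite net, the same holds for the supremum of the absolute value over any compact family of densities.

Suppose $x$ and $x'$ are at least $\sqrt n/K$ apart. By the local limit theorem, every limit point of the correlation (13) is either zero or the value of a normalized heat kernel, on a torus or on $\mathbb R^d$, at a point bounded away from the origin. The correlation is therefore eventually bounded by a constant less than one. So the densities of $(AG(x),AG(x'))$ lie in a compact family that depends only on $K$.

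Let $\mathcal G_s$ be the set where the corresponding supremum is at most $\beta$. Then $\mu(\mathcal G_s)\to1$, and Theorem 1 gives (22).

For (23), expand the square as an average over pairs of cells. Pairs closer than $\sqrt n/K'$ form a fraction at most $C(K/K')^d$, which is small for large $K'$. To the other pairs apply (22), with $K'$, a smaller $\beta$, and each $\chi_i$ equal to $1$ or to a coordinate function cut off outside $\mathcal S$. Intersecting the finitely many resulting sets gives (23). For $N=\infty$ it suffices to take $\chi_2=1$. ∎

## 5. Space and Time Scales

On the triangular lattice the diffusion coefficient is $D=1/4$. For $N\gg\sqrt n$ the local limit theorem reduces (12) and (13) to

$$
A^2\sim\frac{\sqrt3\,\sigma^2h}{4\pi t}\,g(t,0)^2,\qquad \mathbb E\,G(x)G(0)=e^{-|x|^2/4\ell_c^2}+o(1),\qquad \ell_c=\Big(\frac{2Dt}h\Big)^{1/2}.
$$

Kapral and Wu estimated the memory time by amplifying the Poisson fluctuation in a cell whose side is the diffusion length. The formulas above justify their length $\ell_c$ and correct the estimate of the time in two ways.

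1. The relevant cell has side of order $\ell_c$, which exceeds the diffusion length by a factor of order $\sqrt{\ln(1/h)}$.
2. The reaction noise, given by the integral in (11), contributes at the same order as the Poisson fluctuation.

By the Corollary, $\ell_c$ is also the system size at which self-averaging sets in at the breakdown time.

We next check that admissible times are typical. Suppose $N$ is at least a constant times $\sqrt{\Lambda/h}$. Then $A\asymp1$ whenever

$$
\Lambda=\frac4d\ln g(t,0)-\ln t .
$$

The right side is Lipschitz for $t\ge1$ and asymptotic to $4\lambda t/d$, so every large $\Lambda$ is attained. Let $\mathcal B$ be the set of points that are not $K$-regular, together with the complement of $\mathcal G_s$ in the case of Theorem 2. For almost every $\rho(0)$, the times with $\rho(t)\in\mathcal B$ have density $\mu(\mathcal B)$, by the ergodic theorem. Their Lipschitz image has upper density at most $C\mu(\mathcal B)$. The excluded values of $\ln(1/h)$ therefore have arbitrarily small upper density once $K$, and then $s$, are large. The same argument, without the term $\ln t$, applies when $N\sqrt h$ is fixed.

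One statement about the global dynamics holds for every $h$ and at all times. On the infinite lattice, $\alpha_n(0)$ depends on the initial state only in a set $V$ of $O(n^d)$ nodes, and its root mean square is $O(n^{d+1})$. Differentiate the Poisson law and apply the Cauchy–Schwarz inequality, as in the Cramér–Rao bound. This gives

$$
\Big|\frac{\partial\,\mathbb E\alpha_n(0)}{\partial\rho_i(0)}\Big|=\Big|\mathbb E\Big[\alpha_n(0)\sum_{x\in V}\Big(\frac{\alpha_{0,i}(x)}{\rho_i(0)}-1\Big)\Big]\Big|\le Cn^{3d/2+1},
$$

uniformly on compact sets of positive initial concentrations. In agreement with the arguments of Ref. [3], the global concentration of an infinite system cannot have a positive Lyapunov exponent with respect to the initial concentrations.

## 6. Conclusion

For slow reactions, internal fluctuations affect a chaotic reacting system at the breakdown time through one scalar Gaussian field. Its amplitude is given by (11) and (12), and it places each region of the system on the unstable curve of the deterministic orbit. Further stretching, combined with spatial averaging, leaves only the zero-entropy factor of the motion. The global concentration then approaches a periodic orbit or a fixed point. Which case occurs is decided by the rate law, and for a mixing flow the collapse to a fixed point requires no diffusive phase instability.

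The results have three limitations. They are asymptotic as $h\to0$, so no quantitative claim is made for the value $h=10^{-3}$ used in Ref. [1]. For the autocatalator, (H2) and (H3) remain assumptions about its rate law. Finally, Theorem 2 takes $h\to0$ before $s\to\infty$. It covers arbitrarily many cycles after the breakdown, but not the stationary state at fixed $h$, in which gradients on the scale of the diffusion length and phase turbulence may become important.
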